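\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cov}{\operatorname{cov}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{A Note on Max and Min $k$-Vertex Cover:\\ Simpler Proofs via Extremal Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum $k$-Vertex Cover (Max $k$-VC) asks for $k$ vertices of an edge-weighted graph that together touch edges of the largest possible total weight. Manurangsi~\cite{Man19} and, independently, Skowron and Faliszewski~\cite{SF17} showed that a $(1-\eps)$-approximate solution can be found in $O(1/\eps)^k\cdot\poly(n)$ time by searching among the $O(k/\eps)$ vertices of highest degree.

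We give a two-paragraph proof of this theorem. Earlier proofs build a good set of high-degree vertices, either at random or one vertex at a time, and then account for the loss. Ours takes an extremal set and compares it with a single vertex outside it.

We also give a short proof of Manurangsi's approximation scheme for the minimization version (Min $k$-VC), again through an extremal set. Here the running time bound improves from $O(1/\eps)^{O(k)}\cdot\poly(n)$ to $O(1/\eps)^{k}\cdot\poly(n)$.
\end{abstract}

\section{Introduction}

A set of vertices \emph{covers} the edges that it touches. Given an edge-weighted graph and an integer $k$, the \emph{Maximum $k$-Vertex Cover (Max $k$-VC)} problem is to choose exactly $k$ vertices so that the covered weight is as large as possible. The problem is W[1]-hard with parameter $k$~\cite{GNW07}, so one looks for an \emph{FPT approximation scheme (FPT-AS)}: a $(1-\eps)$-approximation algorithm with running time $f(k,\eps)\cdot\poly(n)$. Marx~\cite{Mar08} gave the first one, and the techniques of Gupta, Lee and Li~\cite{GLL18a,GLL18b} give $f=(k/\eps)^{O(k)}$. Manurangsi~\cite{Man19} reached $f=O(1/\eps)^k$ by trying all $k$-subsets of the $O(k/\eps)$ vertices of highest weighted degree. Skowron and Faliszewski~\cite{SF17} had found the same algorithm earlier, for unweighted set systems of bounded frequency, and Skowron~\cite{Sko17} had extended it to a class of submodular functions that includes the weighted problem.

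All the work lies in showing that the high-degree vertices contain a good solution. The proofs we know of are of two kinds.
\begin{enumerate}
\item \emph{Random replacement.} Replace the low-degree vertices of an optimal solution by random high-degree ones, and estimate the expected weight that is gained and the expected weight that is counted twice. This is the proof in~\cite{Man19}. It is outlined in the survey~\cite{FKLM20} and generalized in~\cite{Sel23,FGIK23}.
\item \emph{Step-by-step replacement.} Bring in the high-degree vertices one at a time, use averaging to find a cheap next vertex for each intermediate solution, and add up the losses~\cite{SF17,Sko17}. A version that greedily extends the high-degree part of the optimal solution appears in~\cite{Man24}.
\end{enumerate}

{\bf Minimum $k$-Vertex Cover.} In \emph{Min $k$-VC} the $k$ vertices should cover as little weight as possible. Gupta et al.~\cite{GLL18a,GLL18b} gave a $(1+\eps)$-approximation in $(k/\eps)^{O(k)}\cdot\poly(n)$ time, and Manurangsi~\cite{Man19} improved this to $O(1/\eps)^{O(k)}\cdot\poly(n)$. His algorithm combines color-coding and dynamic programming with a branching procedure whose analysis takes several pages.

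\subsection{Our Results}

We reprove both approximation schemes of~\cite{Man19} in their full generality: weights are arbitrary non-negative numbers, self-loops are allowed, and the algorithms are deterministic.

\subsection*{Maximum $k$-Vertex Cover}

The main theorem is the following.

\begin{theorem}[\cite{Man19}; see also~\cite{SF17,Sko17}]\label{thm:max}
Given $\eps\in(0,1)$, a $(1-\eps)$-approximate solution of Weighted Max $k$-VC can be computed in $O(1/\eps)^k\cdot\poly(n)$ time.
\end{theorem}

The algorithm is the known one, and our contribution is the proof. It uses no random set, no sequence of intermediate solutions and no induction. Averaging is used once, to find one vertex, and that vertex certifies the whole solution. The averaging step goes back to~\cite{SF17,Sko17}, and our upper bound on the optimum is also used in~\cite{Man24}. Drawing conclusions from the absence of an improving swap is a standard device of local search (see e.g.~\cite{NWF78}); we have not seen it applied to this theorem.

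The approximate kernel of~\cite{Man19} follows as well, with $\lceil k/\eps\rceil$ vertices in place of $k+\lceil k/\eps\rceil$. For integer $1/\eps$, this size was already obtained by Sellier~\cite{Sel23} through random sampling.

\begin{corollary}\label{cor:kernel}
For $\eps\in(0,1)$, Weighted Max $k$-VC has a $(1-\eps)$-approximate kernel on at most $\lceil k/\eps\rceil$ vertices.
\end{corollary}

\subsection*{Minimum $k$-Vertex Cover}

For the minimization problem, the shorter proof also gives exponent $k$ in place of $O(k)$.

\begin{theorem}\label{thm:min}
Given $\eps\in(0,1)$, a $(1+\eps)$-approximate solution of Weighted Min $k$-VC can be computed in $O(1/\eps)^k\cdot\poly(n)$ time.
\end{theorem}

We keep the plan of~\cite{GLL18a,GLL18b,Man19}, which is to list small pieces and assemble them by color-coding. We also borrow, and reprove, the idea from~\cite{Man19} of choosing $j$ vertices among the $O(j/\eps)$ heaviest neighbors. The difference is that we rank the neighbors of a whole piece rather than those of one vertex. Then any maximal piece inside the solution does the job. The active and inactive vertices of~\cite{Man19} are no longer needed, and neither is the double induction that bounds the search tree.

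\section{Notations}

The input graph $G$ has vertex set $V$ with $|V|=n$, and $1\le k\le n$. We write $\cov(X)$ for the total weight of the edges, self-loops included, that have an endpoint in $X\subseteq V$. The (weighted) degree of a vertex is $\deg(v)=\cov(\{v\})$. For disjoint $X,Y\subseteq V$, let $w(X,Y)$ be the total weight of the edges between $X$ and $Y$, and abbreviate $w(\{u\},X)$ to $w(u,X)$. Since $X$ covers every edge that leaves it,
\begin{equation}\label{eq:leave}
\sum_{u\in V\setminus X} w(u,X)\le\cov(X).
\end{equation}
A $k$-set is a set of exactly $k$ vertices, $\opt$ is the largest value of $\cov$ on a $k$-set, and $[k]=\{1,\dots,k\}$. We use the standard estimate $\binom{a}{b}\le(ea/b)^b$.

\section{Maximum $k$-Vertex Cover}

\subsection{One Unused Vertex and the FPT-AS}

\begin{observation}\label{obs:top}
Let $k<m\le n$, and let $H$ consist of $m$ vertices of highest degree, with ties broken arbitrarily. Then some $k$-set $S\subseteq H$ has $\cov(S)\ge(1-k/m)\cdot\opt$.
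\end{observation}

Informally, whichever $S$ we choose, some unused vertex $u\in H$ is barely attached to it. If $S$ was chosen as well as possible, then each vertex that we were free to choose is worth nearly $\deg(u)$, or we would have taken $u$ instead. No vertex outside $H$ is worth more than $\deg(u)$.

\begin{proof}
Let $O$ be an optimal $k$-set, $A=O\cap H$ and $r=k-|A|$. Among the $k$-sets $S$ with $A\subseteq S\subseteq H$, take one that maximizes $\cov(S)$. By~\eqref{eq:leave}, one of the $m-k$ vertices $u\in H\setminus S$ has $w(u,S)\le\cov(S)/(m-k)$.

For each of the $r$ vertices $v\in S\setminus A$, let $p(v)$ be the weight of the edges covered by $v$ and by no other vertex of $S$. Thus $\cov(A)+\sum_v p(v)\le\cov(S)$. Trading $v$ for $u$ loses $p(v)$ and gains at least $\deg(u)-w(u,S)$, so $\deg(u)\le p(v)+w(u,S)$ by the choice of $S$. The $r$ vertices of $O\setminus A$ lie outside $H$, so their degrees are at most $\deg(u)$. Hence
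\[
\opt\;\le\;\cov(A)+r\deg(u)\;\le\;\cov(A)+\sum_{v\in S\setminus A}p(v)+r\,w(u,S)\;\le\;\Bigl(1+\frac{k}{m-k}\Bigr)\cov(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $m=\min\{\lceil k/\eps\rceil,n\}$, and output the best $k$-subset of the set $H$ of $m$ vertices of highest degree. This is optimal if $m=n$, and $(1-\eps)$-approximate otherwise by Observation~\ref{obs:top}. There are $\binom{m}{k}\le(2e/\eps)^k$ subsets to try.
\end{proof}

\subsection{An Approximate Kernel}

A $(1-\eps)$-approximate kernel~\cite{LPRS17} reduces an instance, in polynomial time, to a small one whose $\beta$-approximate solutions can be turned into $(1-\eps)\beta$-approximate solutions of the original, also in polynomial time. We use the reduction of~\cite{Man19} and, as there, measure size by the number of vertices.

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
Take $H$ as in the proof of Theorem~\ref{thm:max}. Delete the vertices outside $H$, and add $w(u,V\setminus H)$ to the weight of the self-loop at each $u\in H$. Every subset of $H$ covers the same weight as before, and the new optimum is at least $(1-\eps)\cdot\opt$. So solutions can be returned unchanged.
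\end{proof}

\section{Minimum $k$-Vertex Cover}

\subsection{A Small Family of Pieces}

We would like to take an unknown solution apart into pieces that have little weight between them and that all come from a short list. The next lemma splits off one piece.

\begin{lemma}\label{lem:pieces}
For any integer $q\ge1$, one can list in $(2eq)^k\cdot\poly(n)$ time a family $\cP$ of non-empty vertex sets such that every $R\subseteq V$ with $1\le|R|\le k$ contains some $P\in\cP$ with
\[
w(P,R\setminus P)\le\cov(P)/q.
\]
\end{lemma}

\begin{proof}
The \emph{list} of a set $P$ consists of the vertices $x\notin P$ in non-increasing order of $w(x,P)$, with ties broken by a fixed order on $V$. Let $\cP$ be the family of sets that can be obtained from a single vertex by zero or more steps of the following kind:
\begin{quote}
for some $1\le j\le k-|P|$, add to the current set $P$ any $j$ vertices whose positions in the list of $P$ are at most $qj$.
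\end{quote}
There are $n$ starting vertices and $2^{k-1}$ sequences of positive step sizes with sum less than $k$. A step of size $j$ can be taken in at most $\binom{qj}{j}\le(eq)^j$ ways. So there are at most $n(2eq)^k$ ways to run the process, and we enumerate them all.

Given $R$, let $P$ be inclusion-maximal among the members of $\cP$ contained in $R$. It exists because $\cP$ contains all singletons. For each $1\le j\le|R\setminus P|$, the $j$-th vertex $y_j$ of $R$ in the list of $P$ comes after position $qj$, since otherwise one step could add $y_1,\dots,y_j$ to $P$. Hence $w(y_j,P)$ is at most the average of $w(x,P)$ over the $q$ vertices $x$ in positions $q(j-1)+1,\dots,qj$. These blocks of positions are disjoint, so summing over $j$ and applying~\eqref{eq:leave} gives $w(P,R\setminus P)\le\cov(P)/q$.
\end{proof}

\subsection{The FPT-AS}

It remains to choose disjoint pieces of total size $k$. For this we use the standard color-coding theorem, which is the only outside result in this note.

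\begin{theorem}[\cite{AYZ95,NSS95}]\label{thm:hash}
One can deterministically construct, in $2^{O(k)}\cdot\poly(n)$ time, a family of maps $\chi:V\to[k]$ such that for every $k$-set, some map in the family is injective on it.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Compute $\cP$ from Lemma~\ref{lem:pieces} with $q=1+\lceil1/\eps\rceil$. For each map $\chi$ from Theorem~\ref{thm:hash}, call a set \emph{colorful} if $\chi$ is injective on it, and fill in a table indexed by $C\subseteq[k]$ using $D(\emptyset)=0$ and, for $C\ne\emptyset$,
\[
D(C)=\min\bigl\{\cov(P)+D(C\setminus\chi(P)) \;:\; P\in\cP\text{ colorful},\ \chi(P)\subseteq C\bigr\},
\]
where $\min\emptyset=\infty$. If $D([k])$ is finite, tracing back the minimizers gives colorful pieces whose color sets partition $[k]$. Their union is a $k$-set that covers weight at most $D([k])$. Output the best such set over all $\chi$.

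{\bf Running Time Analysis.} There are $2^{O(k)}\cdot\poly(n)$ tables, each has $2^k$ entries, and each entry takes one pass over $\cP$. As $q\le3/\eps$, the total is $O(1/\eps)^k\cdot\poly(n)$.

{\bf Approximation Guarantee Analysis.} An optimal solution is colorful for some $\chi$, so it suffices to show that $D(\chi(R))\le(1+\eps)\cov(R)$ for every colorful $R$. We use induction on $|R|$, the case $R=\emptyset$ being trivial. For $R\neq\emptyset$, take $P\subseteq R$ from Lemma~\ref{lem:pieces}. Then
\[
\cov(R)-\cov(R\setminus P)=\cov(P)-w(P,R\setminus P)\ge(1-1/q)\cov(P)\ge\cov(P)/(1+\eps),
\]
and therefore
\[
D(\chi(R))\le\cov(P)+D(\chi(R\setminus P))\le\cov(P)+(1+\eps)\cov(R\setminus P)\le(1+\eps)\cov(R).\qedhere
\]
\end{proof}

\section{Concluding Remarks}

We close with two comments on Observation~\ref{obs:top}.
\begin{itemize}
\item For $k\ge2$, its loss of $k/m$ is of the right order. Take a star with $m-1$ edges of weight one, together with $k-1$ further vertices that each carry only a self-loop of weight one. All vertices but the center have degree one, so $H$ may be the star. Subsets of $H$ then cover at most $m-1$, while $\opt=m+k-2$.
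\item The proof also applies to hypergraphs with edges of size at most $\mu$, the setting of~\cite{SF17,Sel23}. Let $w(u,S)$ be the weight of the edges that contain $u$ and meet $S$. The right-hand side of~\eqref{eq:leave} gains a factor $\mu-1$ and nothing else changes, so $\opt\le\bigl(1+(\mu-1)k/(m-k)\bigr)\cov(S)$.
\end{itemize}

\end{document}
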